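\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\del{\partial}
\newcommand{\Id}{\textup{Id}}
\newcommand{\var}{\textup{var}}
\newcommand{\Coker}{\textup{Coker}}
\newcommand{\hW}{\widehat W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Flexible pages and a loop of Lagrangian planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowden and Crowley proved that a contact manifold of dimension $2q{+}1\ge 7$ has torsion free $q$-th homology if it is supported by an open book with flexible pages and $c_1$ vanishes on $2$-spheres. We give a short proof that uses only the Floer homology of two Lagrangian planes. A loose chart contains an explicit loop of planes of Maslov index $\pm2$, and a finite-dimensional $\Z$-graded vector space that is $2$-periodic is zero.
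\end{abstract}

\maketitle

\section{Introduction}

By work of Giroux and Mohsen \cite{Gi}, every closed contact manifold can be described by a Weinstein domain, the page, and a symplectomorphism of it, the monodromy. Among Weinstein domains are the \emph{flexible} ones of Cieliebak--Eliashberg \cite{CE}, whose critical handles are attached along the loose Legendrians of Murphy \cite{Mu}. Bowden and Crowley discovered that a flexible page constrains the topology of the contact manifold.

\begin{theorem}[Bowden--Crowley {\cite{BC}}]\label{thm:main}
Let $(M,\xi)$ be a contact manifold of dimension $2q{+}1\ge 7$ with $c_1(\xi)$ vanishing on $2$-spheres. If $\xi$ is supported by an open book with flexible page, then $H_q(M;\Z)$ is torsion free.
\end{theorem}

As in \cite{BC}, this is a consequence of a statement about the \emph{variation} of the monodromy, the map $\var(f)\colon H_q(W,\del W)\to H_q(W)$ given by $[c]\mapsto[f(c)-c]$.

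\begin{theorem}\label{thm:var}
Let $W$ be a flexible Weinstein domain of dimension $2q\ge6$ with $c_1(W)$ vanishing on $2$-spheres. Then $\var(f)=0$ for every symplectomorphism $f$ supported in the interior of $W$.
\end{theorem}

The proof in \cite{BC} embeds $W$ in a larger flexible domain and studies the action of $f$ on the symplectic homology of that domain. It rests on two deep results. One is the vanishing of symplectic homology for flexible domains, which comes from the surgery formula of Bourgeois--Ekholm--Eliashberg \cite{BEE}; Murphy--Siegel \cite{MS} give another proof. The other is the triviality of the action on positive symplectic homology, which comes from neck stretching and Lazarev's theorem \cite{La} that boundaries of flexible domains are asymptotically dynamically convex.

The proof below needs neither result. It involves no symplectic or wrapped homology, no Reeb dynamics and no larger domain. Holomorphic curves enter only through the existence, grading and isotopy invariance of ordinary Lagrangian Floer homology, in the exact case and with $\Z/2$-coefficients.

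Several ideas are borrowed. The reduction to the variation is that of \cite{BC}. Our linking planes are versions of the linking discs of Ganatra--Pardon--Shende \cite{GPS}, and Lemma~\ref{lem:large} is Murphy's squeezing argument \cite[\S4]{Mu}. Seidel \cite{Se} showed how a loop of Lagrangians makes Floer homology periodic, and Abouzaid plays periodicity against boundedness in the appendix to \cite{Kr}. That flexible handles are Floer-theoretically trivial is familiar from \cite{BEE,Mu}. What is new, to our knowledge, is the loop of Lemma~\ref{lem:loop} and its use to compute the variation.

\subsection*{Outline of the proof of Theorem \ref{thm:var}:}
A loose Legendrian contains a zigzag. Put a Legendrian meridian around it, like a ring on a wire. A small ring that follows the wire through the zigzag makes one full turn. A large ring slides back over the zigzag without turning. Filling the rings by Lagrangian planes gives a loop $L_t$ of Maslov index $\pm2$. For any plane $K$ whose boundary avoids the rings, $HF(K,L_0)$ is then $2$-periodic, so it vanishes and $K\cdot L_0=0$. The same holds for $f(K)$, which has the same boundary. The differences $f(K)\cdot L_0-K\cdot L_0$ are the matrix entries of $\var(f)$.

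\subsection*{Conventions}
Singular homology has $\Z$-coefficients unless others are shown. Contact embeddings preserve coorientations. The symplectisation of $(Y,\ker\alpha)$ is $SY=(0,\infty)\times Y$ with Liouville form $r\alpha$. A contact embedding lifts canonically to an embedding of symplectisations that preserves Liouville forms, and we use one symbol for both.

\section{Background}

\subsection{Weinstein Manifolds and Flexibility}\label{ss:flex}
Put $n=q-1$ and give $J^1\R^n=\R^{2n+1}$ the contact form $\alpha=dz-y\cdot dx$. Write $x=(x_1,x')$ and $y=(y_1,y')$, and let $O=\{y=0,\ z=0\}$ be the zero section.

Let $C$ be an open coordinate cube of side $1$ containing the origin of $(x_1,y_1,z)$-space. Let $\gamma$ be a Legendrian curve that agrees with the $x_1$-axis outside a compact subset of $C$ and whose front is a zigzag. Its two cusps are both traversed downwards or both upwards, so the velocity $(\dot x_1,\dot y_1)$ of $\gamma$ has winding number $\pm1$. Set
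\[ Z=\gamma\times\{y'=0\}\subset J^1\R^n. \]
Then $Z$ agrees with $O$ over $|x_1|\ge1$, and $(y,z)$ is bounded on $Z$. A {\bf loose chart} \cite[Definition 4.3]{Mu} for a Legendrian $\Lambda\subset Y$ is a contact embedding into $Y$ of
\[ V=C\times\{|x'|<b,\ |y'|<b\},\qquad b>1, \]
under which $\Lambda$ has preimage $Z\cap V$. A link is {\bf loose} if each component has a loose chart disjoint from the other components.

A {\bf flexible} Weinstein domain $W$ is, up to Weinstein homotopy, obtained from a subcritical domain $W_0$ by attaching $q$-handles along a loose link
\[ \Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_k\subset Y=\del W_0. \]
(The definition in \cite{CE} allows several stages of attachment. It reduces to this one, since a flexible structure is homotopic to a flexible structure with any prescribed Morse function having no critical points of index above $q$ \cite[Chapters 13, 14]{CE}.) Weinstein homotopic domains have symplectomorphic completions $\hW$ \cite[Chapter 11]{CE}. As $H_q(W,\del W)$ is the locally finite homology of $\hW$, Theorem~\ref{thm:var} is a statement about compactly supported symplectomorphisms of $\hW$. So we may assume that $W$ has the above form.

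The Liouville flow identifies $SY$ with an open subset of $\hW$. The trajectories through $\Lambda_j$ converge to the critical point of the $j$-th handle, and those through $Y\setminus\Lambda$ go to infinity.

\begin{lemma}[Murphy]\label{lem:large}
For each $j$ and each bounded open ball $B\subset J^1\R^n$, there is a contact embedding $\iota\colon B\to Y$ with $\iota^{-1}(\Lambda)=\iota^{-1}(\Lambda_j)=Z\cap B$.
\end{lemma}

\begin{proof}
Let $V$ be the loose chart of $\Lambda_j$. As $b>1$, there are $\delta>0$ and a function $\beta(x')\in[0,1]$ with $|d\beta|<b$ that is $0$ for $|x'|\le\delta$ and $1$ for $|x'|\ge1$. For $\eta\in(0,1]$ put $\sigma=\eta+(1-\eta)\beta$ and consider the contactomorphism
\[ m_\eta(x,y,z)=(x,\ \sigma y+z\,d\sigma,\ \sigma z). \]
Since $|z|<1$ on $C$, the Legendrians $m_\eta(Z\cap V)$ lie in $V$, and they form a compactly supported isotopy of $Z\cap V$. By isotopy extension, some contactomorphism $g_\eta$ of $V$ carries $m_\eta(Z\cap V)$ to $Z\cap V$.

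Let $U=I\times\{|x'|<\delta\}$, where $I$ is the $x_1$-range of $C$. On $J^1U$ we have $m_\eta(x,y,z)=(x,\eta y,\eta z)$. So for small $\eta$ the map $g_\eta m_\eta$ embeds a given relatively compact open subset of $J^1U$ in $V$, and pulls $Z$ back to $Z$. Finally, take a product diffeomorphism $U\cong\R\times\R^{n-1}$ whose first factor is the identity on an interval containing the zigzag. It induces a contactomorphism $(J^1U,Z\cap J^1U)\cong(J^1\R^n,Z)$.
\end{proof}

\subsection{Floer Homology}
A {\bf plane} in $\hW$ or in a symplectisation is an embedded oriented Lagrangian $L\cong\R^q$ that is the union of a compact disc and a positive cylindrical end over a Legendrian sphere $\del_\infty L$. Since $H^1_c(\R^q)=0$, the Liouville form has a compactly supported primitive on every plane. Two planes with disjoint ends have an intersection number $K\cdot L$.

We use the following standard facts about planes $K,L\subset\hW$ with disjoint ends. They go back to Floer \cite{Fl}. For this setting see \cite[\S5]{KS}, in particular Lemma 5.11 there for (b), and for gradings see also \cite[\S2]{Se}.
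\begin{enumerate}
\item[(a)] $HF(K,L)$ is the homology of a complex over $\Z/2$ generated by the finite set $K\cap L$, after a compactly supported perturbation making the intersection transverse.
\item[(b)] An isotopy of planes $L_t$ with $\del_\infty L_t\cap\del_\infty K=\emptyset$ for all $t$ induces an isomorphism $HF(K,L_0)\cong HF(K,L_1)$.
\item[(c)] Suppose that $c_1=0$ and fix a complex volume form. A \emph{grading} of $L$ is a function $\vartheta\colon L\to\R$ such that the volume form has phase $e^{i\pi\vartheta}$ on $TL$. Gradings of $K$ and $L$ make the complex $\Z$-graded, with Euler characteristic $\pm K\cdot L$. Adding $2$ to $\vartheta$ shifts all degrees by $2$. The isomorphism in (b) preserves degrees if $L_t$ is graded continuously in $t$.
\end{enumerate}

A loop of parametrised planes in a contractible open set $\Omega$ has a \emph{Maslov index}: that of the tangent spaces at the origin of $\R^q$, in a symplectic trivialisation of $T\Omega$. It is the amount by which a grading changes around the loop.

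\begin{lemma}\label{lem:periodic}
Suppose that $c_1(W)$ vanishes on $2$-spheres. Let $L_t$ be a loop of planes of Maslov index $\pm2$ in a contractible open set $\Omega\subset\hW$. If $K$ is a plane with $\del_\infty K\cap\del_\infty L_t=\emptyset$ for all $t$, then $K\cdot L_0=0$.
\end{lemma}

\begin{proof}
If $c_1=0$, then (b) and (c) give $HF^i(K,L_0)\cong HF^{i+2}(K,L_0)$ for all $i\in\Z$. The total dimension is finite by (a). So all these groups vanish, and with them the Euler characteristic $\pm K\cdot L_0$.

In general we define degrees in the universal cover of $\hW$. There $H^2=\mathrm{Hom}(\pi_2,\Z)$, so $c_1=0$. Lifting $\Omega$ lifts $L_t$ to a loop $\widetilde L_t$ with the same Maslov index. Grade $\widetilde L_0$ and every lift of $K$, and give each point of $K\cap L_0$ the degree of its lift to $\widetilde L_0$. The strips and isotopies defining the differential and the isomorphism in (b) all lift to the cover. Hence (c) holds for these degrees and the same argument applies.
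\end{proof}

\subsection{Variation and the homology of open books}
An open book with page $W$ and monodromy $f$ presents $M$ as the quotient of $W\times[0,1]$ by $(w,1)\sim(f(w),0)$ for $w\in W$ and $(w,t)\sim(w,0)$ for $w\in\del W$. For a supporting open book, $f$ can be taken to be a symplectomorphism supported in the interior of $W$ \cite{Gi}. The next computation is classical; compare \cite[\S2.4]{BC}.

\begin{lemma}\label{lem:homology}
If the page $W^{2q}$ is Weinstein, then $H_q(W)$ is free and $H_q(M)\cong\Coker(\var(f))$.
\end{lemma}

\begin{proof}
The page has the homotopy type of a $q$-dimensional complex. So $H_q(W)$ is free and $H_{q-1}(W,\del W)\cong H^{q+1}(W)=0$. By excision, $c\mapsto c\times[0,1]$ induces isomorphisms $H_i(W,\del W)\cong H_{i+1}(M,W)$, and the boundary of $c\times[0,1]$ in $M$ is $\pm(f(c)-c)$. The exact sequence of $(M,W)$ therefore reads
\[ H_q(W,\del W)\xrightarrow{\ \pm\var(f)\ }H_q(W)\longrightarrow H_q(M)\longrightarrow0. \qedhere \]
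\end{proof}

\section{Proofs}

Let $W_0$, $Y$ and $\Lambda$ be as in Section~\ref{ss:flex}. A plane in $SY$ whose boundary at infinity misses $\Lambda$ is also a plane in $\hW$. We say that such a plane {\bf links} $\Lambda_j$ if it meets $S\Lambda=(0,\infty)\times\Lambda$ transversely in a single point, and that point lies in $S\Lambda_j$.

\begin{lemma}\label{lem:detect}
Let $D_1,\dots,D_k$ be planes linking $\Lambda_1,\dots,\Lambda_k$ respectively. A class $a\in H_q(W)$ with $a\cdot D_j=0$ for all $j$ is zero, and the classes $[D_j]$ span $H_q(W,\del W;\Q)$.
\end{lemma}

\begin{proof}
Shrink $W_0$ by the Liouville flow until it misses every $D_j$. Then $W$ deformation retracts onto the union of $W_0$ and the core discs $E_i$, where $E_i$ consists of the $i$-th critical point and the part of $S\Lambda_i$ outside the interior of $W_0$. As $W_0$ is subcritical, $H_q(W_0)=0$. So $H_q(W)$ injects into $H_q(W,W_0)=\bigoplus_i\Z[E_i]$. Since $E_i\cdot D_j=\pm\delta_{ij}$, the numbers $a\cdot D_j$ are up to sign the coordinates of $a$. This proves the first claim, and the second follows by Lefschetz duality.
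\end{proof}

\noindent\textbf{A model plane:} Choose a smooth non-decreasing function $\tau(r)$ that equals $r-1$ for $r\le 3/2$ and $1$ for $r\ge3$. The hypersurface
\[ \Sigma=\{(r,x,v)\in(0,\infty)\times\R^n\times\R\ :\ |x|^2+v^2=\tau(r)\} \]
is diffeomorphic to $\R^q$, and $|x|,|v|\le1$ on it. Map it to $SJ^1\R^n$ by keeping $r$ and $x$ and setting
\[ y=(2-v)\,x,\qquad z=|x|^2+\tfrac13v^3+\tfrac12r\tau'(r)\,v. \]
This map is injective because $z$ is strictly increasing in $v$. It is an immersion because $\del_v(y,z)=(-x,\,v^2+\frac12r\tau')$ has no zero on $\Sigma$. Using $x\cdot dx+v\,dv=\frac12\tau'dr$ we find
\[ r\alpha=\tfrac12 r\big(\tau'v\,dr+d(r\tau'v)\big)=\tfrac12\,d(r^2\tau'v). \]
So the image $D$ is Lagrangian. It is cylindrical for $r\ge3$, and hence is a plane.

On $D$, the equation $y=0$ forces $x=0$. Then $z=0$ forces $v=0$, and so $r=1$. Thus $D$ meets $SO$ only at $p=(1,0,0,0)$. The intersection is transverse, since $(y,z)=(2x,v/2)$ to first order in the local coordinates $(x,v)$. In particular the sphere $\mu=\del_\infty D$ is disjoint from $O$.

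\medskip

\noindent\textbf{Moving the plane around the zigzag:} The next lemma is the geometric content of the proof.

\begin{lemma}\label{lem:loop}
For each $j$ there is a loop of planes $L^j_t$ of Maslov index $\pm2$, in a contractible open subset of $SY$, such that $L^j_0$ links $\Lambda_j$ and $\del_\infty L^j_t\cap\Lambda=\emptyset$ for all $t$. Moreover, every neighbourhood of $\Lambda_j$ contains the boundary at infinity of a plane linking $\Lambda_j$.
\end{lemma}

\begin{proof}
We first work in $(J^1\R^n,Z)$. For $s\in\R$ and $\rho>0$, the contactomorphism
\[ \phi_{s,\rho}(x,y,z)=(x+se_1,\ \rho y,\ \rho z) \]
preserves $O$. So the ring $\phi_{s,\rho}(\mu)$, of position $s$ and size $\rho$, misses $O$.

Parametrise the zigzag so that $\gamma(s)=(s,0,0)$ for $|s|\ge1$. By the Legendrian neighbourhood theorem, $\gamma$ extends to an embedding of a tube around the $x_1$-axis in $\R^3$ that preserves the contact form and is the identity for $|x_1|\ge2$. (Extend the $(x_1,y_1)$-projection of $\gamma$ to an area-preserving immersion of a thin strip, and lift.) Its product with the identity in $(x',y')$ is an embedding
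\[ \Psi\colon N=\{|(y,z)|<\nu\}\longrightarrow J^1\R^n,\qquad \Psi^*\alpha=\alpha,\qquad\Psi(O)=Z, \]
for some $\nu>0$.

The projection of $D$ to $J^1\R^n$ is compact, so we can choose $\epsilon>0$ with $\phi_{s,\epsilon}(D)\subset SN$ for all $s$. The function $|(y,z)|$ has a positive minimum on $\mu$ and is bounded on $Z$, so we can choose $R>\epsilon$ with $\phi_{s,R}(\mu)\cap Z=\emptyset$ for all $s$. Now concatenate four paths of planes:
\[
\begin{array}{lll}
\text{(1) follow the zigzag:} & \Psi\phi_{s,\epsilon}(D), & s\text{ from }-3\text{ to }3;\\[2pt]
\text{(2) expand:} & \phi_{3,\rho}(D), & \rho\text{ from }\epsilon\text{ to }R;\\[2pt]
\text{(3) slide back:} & \phi_{s,R}(D), & s\text{ from }3\text{ to }-3;\\[2pt]
\text{(4) shrink:} & \phi_{-3,\rho}(D), & \rho\text{ from }R\text{ to }\epsilon.
\end{array}
\]
For $s=\pm3$ the planes lie over $|x_1|\ge2$, where $\Psi=\Id$ and $Z=O$. So the four paths form a loop, and the initial plane meets $SZ$ once, transversely. The boundaries at infinity miss $Z$ throughout. In (1) this holds because $\Psi$ is injective and $\Psi(O)=Z$, in (2) and (4) because $Z=O$ there, and in (3) by the choice of $R$.

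To compute the Maslov index, write the tangent bundle of $SJ^1\R^n$ as $\langle\del_r,\del_z\rangle\oplus\ker\alpha$ and trivialise $\ker\alpha$ by $\sqrt r\,(dx,dy)$. In this symplectic trivialisation the differentials of the $\phi_{s,\rho}$ are positive diagonal matrices. These form a contractible group and contribute nothing. At $\phi_{s,\epsilon}(p)$, the differential of $\Psi$ is a matrix $A(s)\in SL_2(\R)$ in the $(x_1,y_1)$-directions and the identity in the others. The first column of $A(s)$ is the velocity $(\dot x_1,\dot y_1)$ of $\gamma$, which has winding number $\pm1$. Hence the loop of differentials at $p$ generates $\pi_1\mathrm{Sp}(2q,\R)$, and the images of $T_pD$ have Maslov index $\pm2$.

The whole loop lies in $SB$ for some large ball $B$ centred at the origin. Its image under the embedding $\iota$ of Lemma~\ref{lem:large} is the required loop $L^j_t$. For the last claim take $\iota\phi_{-3,\rho}(D)$ with $\rho$ small.
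\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Take the loops $L^j_t$ of Lemma~\ref{lem:loop}. The union of all the spheres $\del_\infty L^j_t$ is a compact subset of $Y\setminus\Lambda$. So for each $i$ there is a plane $K_i$ linking $\Lambda_i$ whose boundary at infinity misses this union. As $f$ has compact support, $f(K_i)$ is a plane in $\hW$ with the same end as $K_i$. Lemma~\ref{lem:periodic} applies to both planes and gives
\[ \var(f)[K_i]\cdot L^j_0=f(K_i)\cdot L^j_0-K_i\cdot L^j_0=0\qquad\text{for all }i,j. \]
By Lemma~\ref{lem:detect} for the planes $L^j_0$, each $\var(f)[K_i]$ is zero. By the same lemma the classes $[K_i]$ span $H_q(W,\del W;\Q)$. Since $H_q(W)$ is free, $\var(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be the flexible page and $f$ the symplectic monodromy. Over the interior of $W$, projection along the Reeb field of an adapted contact form identifies $TW$ with $\xi$ as a symplectic bundle. So $c_1(W)$ vanishes on $2$-spheres, and Theorem~\ref{thm:var} gives $\var(f)=0$. By Lemma~\ref{lem:homology}, $H_q(M)\cong H_q(W)$ is torsion free.
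\end{proof}

\end{document}
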